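\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\PAlt}{\mathsf{PAlt}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Eq}{\mathrm{eq}}
\newcommand{\Lt}{\mathrm{lt}}
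\newcommand{\In}{\mathrm{in}}
\newcommand{\Bit}{\mathrm{bit}}
\newcommand{\Lab}{\mathrm{lab}}

\title{The complexity of the modular convergence law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a prime. Kolaitis and Kopparty proved that the probability that $G(n,p)$ satisfies a first-order sentence with quantifiers counting modulo $q$ converges along each residue class of $n$ modulo $q$. They asked for the complexity of computing the limits, which lies between $\PSPACE$ and a tower of exponentials. We answer their question. The problem is not elementary, and we determine its exact complexity for every fixed number of blocks of modular quantifiers. For sentences of quantifier depth $d$, the optimal height of the tower is $(1/2+o(1))d$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $q$, the logic $\FO[\Mod_q]$ extends the first-order language of graphs by \emph{modular quantifiers} $\Mod^c$, one for each $c\in\ZZ_q$. The formula $\Mod^c y\,\chi(y)$ says that the number of vertices $y$ satisfying $\chi$ is congruent to $c$ modulo $q$. For example, when $q=2$, the sentence $\forall x\,\Mod^0y\,E(x,y)$ says that all degrees are even.

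The zero-one law of Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and Fagin \cite{Fag76} fails for this logic, since a sentence can ask for the number of vertices modulo $q$. Kolaitis and Kopparty found the following replacement, known as the modular convergence law.

\begin{theorem}[{\cite[Theorem 2.1]{KK}}]\label{thm:KK}
For every sentence $\varphi$ of $\FO[\Mod_q]$ there are rationals $a_0(\varphi),\dots,a_{q-1}(\varphi)$ such that, for every constant $p\in(0,1)$ and every $i$,
\[
\lim_{n\to\infty,\ n\equiv i\ (\mathrm{mod}\ q)}\PP[G(n,p)\text{ satisfies }\varphi]=a_i(\varphi).
\]
\end{theorem}

At the end of their paper, they asked for the complexity of computing the numbers $a_i(\varphi)$. Without modular quantifiers, the answer is due to Grandjean.

\begin{theorem}[\cite{Gra}]\label{thm:Gra}
Deciding whether a first-order sentence has limiting probability $1$ is $\PSPACE$-complete.
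\end{theorem}

The proof of Theorem~\ref{thm:KK} replaces formulas by polynomials over $\ZZ_q$. It gives an algorithm whose running time is a tower of exponentials of height proportional to the quantifier depth. Atserias and Dawar \cite{AD} showed that, for $q=2$, the degrees of these polynomials must be of tower type. This limits the polynomial method, but it does not bound the running time of other algorithms. As far as we know, the best lower bound for the problem itself has been the one inherited from Theorem~\ref{thm:Gra}.

We close this gap. The complexity is governed by the following parameter. Let $\Psi_0$ be the set of quantifier-free formulas. For $h\ge0$, let $\Phi_h$ be the closure of $\Psi_h$ under Boolean connectives, $\exists$ and $\forall$, and let $\Psi_{h+1}$ be the closure of $\Phi_h$ under Boolean connectives and modular quantifiers. The \emph{rank} of $\varphi$ is the least $h$ with $\varphi\in\Phi_h$. Equivalently, it is the largest number of blocks of modular quantifiers on a branch of $\varphi$, where blocks are separated by ordinary quantifiers.

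Put $\exp_0(x)=x$ and $\exp_{g+1}(x)=2^{\exp_g(x)}$. By a \emph{machine} we mean an alternating Turing machine with binary branching and one tape, which has an extra read-only track filled with independent uniform elements of $\ZZ_q$. Consider the machines that, on input $w$, always halt within $\exp_g(|w|^{O(1)})$ steps and make $|w|^{O(1)}$ alternations. Let $\PAlt_g$ be the class of functions $w\mapsto\PP[\mathcal M\text{ accepts }w]$ for such machines $\mathcal M$. Let $\Alt_g$ be the class of languages accepted by those that ignore the random track. Classes of the latter kind were introduced by Berman \cite{Ber}. We have $\Alt_0=\PSPACE$, and $\Alt_g$ lies between nondeterministic $g$-fold exponential time and $g$-fold exponential space \cite{CKS}.

\begin{theorem}\label{thm:main}
Fix $h\ge1$ and $i\in\ZZ_q$. Let $g=h$ if $q=2$, and let $g=h+1$ if $q$ is odd. Then computing $a_i$ on sentences of rank at most $h$ is complete for $\PAlt_g$, in the following sense.
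\begin{enumerate}
\item The restriction of $a_i$ to these sentences belongs to $\PAlt_g$.
\item For every $f\in\PAlt_g$, there is a polynomial-time map $w\mapsto\varphi_w$ into these sentences such that $a_0(\varphi_w)=\dots=a_{q-1}(\varphi_w)=f(w)$.
\end{enumerate}
\end{theorem}

Thus each block costs exactly one exponential, and an odd modulus costs one more than parity. The difficulty remains when the answer is a single bit.

\begin{corollary}\label{cor:decision}
With $h,i,g$ as above, deciding whether a sentence of rank at most $h$ has $a_i(\varphi)=1$ is $\Alt_g$-complete. Hardness holds even under the promise that $a_i(\varphi)\in\{0,1\}$. For sentences of unrestricted rank, no algorithm with elementary running time approximates $a_i(\varphi)$ within $1/3$.
\end{corollary}

We also find the height of the tower in terms of quantifier depth.

\begin{theorem}\label{thm:depth}
For sentences of length $N$ and quantifier depth $d$, the number $a_i(\varphi)$ can be computed in time $\exp_{\lceil d/2\rceil+O(1)}(N)$. For every $0<\varepsilon<1/2$, no algorithm distinguishes $a_i(\varphi)=0$ from $a_i(\varphi)=1$ in time $\exp_{\lfloor(1/2-\varepsilon)d\rfloor+O(1)}(N)$.
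\end{theorem}

Our reduction uses an idea of Chao, Dong and Xu \cite{CDX}, who proved that $G(n,p)$ is even-degenerate with high probability. They showed that degree parities can be queried adaptively at little cost, provided that a reserve of unexposed edges hides the answers from the part of the graph needed later. We also use the rapid growth of vertex partitions under refinement by degree residues. This goes back to Karp \cite{Karp}, was brought into logic by Hella, Kolaitis and Luosto \cite{HKL}, and is the source of the tower in \cite{AD}. The passage from iterated power sets to non-elementary lower bounds is classical; see \cite{Sta}. Our algorithm refines the quantifier elimination of \cite{KK}. We do not address the further question from \cite{KK} of whether Theorem~\ref{thm:KK} holds for composite moduli.

\medskip
\noindent\textbf{Paper Organization.}
Section~\ref{sec:strategy} outlines the argument and states the main reduction, Theorem~\ref{thm:grid}. Section~\ref{sec:prelim} collects the tools. We analyze a splitting procedure in Section~\ref{sec:split} and use it to prove Theorem~\ref{thm:grid} in Section~\ref{sec:grid}. Section~\ref{sec:upper} gives the algorithm and deduces the results above.

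\medskip
\noindent\textbf{Notations.}
The prime $q$ and the probability $p\in(0,1)$ are fixed, and $\omega$ is a primitive $q$-th root of unity. We write $[m]=\{1,\dots,m\}$. For a vertex $v$ and a vertex set $S$, let $d_S(v)\in\ZZ_q$ be the number of neighbors of $v$ in $S$, reduced modulo $q$. The standard basis vector indexed by $v$ is $e_v$. A graph is \emph{$p$-random} if its possible edges appear independently with probability $p$. In probabilistic estimates, $n\to\infty$ while all formulas and other parameters stay fixed.

\section{Proof strategy}\label{sec:strategy}

Suppose that a formula can recognize $t$ large disjoint vertex sets. Any other vertex $y$ then encodes a subset of $[t]$, by recording the sets in which its degree is $0$ modulo $q$. If the edges involved are $p$-random, all $2^t$ subsets occur many times, and we have $2^t$ large sets with which to repeat the step. Reading a code takes a modular quantifier, and comparing two codes takes an ordinary one. This explains why each block of modular quantifiers gains an exponential. At the top of the resulting tower, quantifying over vertices amounts to quantifying over very long strings, and counting modulo $q$ supplies random digits.

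The difficulty is in getting started. We could cut out the initial sets using the neighborhoods of quantified vertices. However, the random digits would then vary with those vertices, and quantifying over them would destroy the probability that we want to encode. We therefore define the sets without parameters, using degree residues. Now the sets depend on the very edges that should later be random.

\subsection{Splitting}
We resolve this as in \cite[Section 5]{CDX}, where two disjoint vertex sets survive a sequence of parity queries with almost independent graphs on them. Two rounds of queries divide the vertices into four sets. We keep two of them and use the other two as a reserve. The edges meeting the reserve make the answers almost uniform, whatever the graph on the kept vertices is. By Bayes' rule, that graph is still almost $p$-random, including the edges between the two kept sets. Recursing into both sets gives as many definable sets as we need, using formulas of polynomial length.

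The structure that we build on these sets is the following.

\begin{definition}[Random grid]
A labeling $r:[M]^2\to\ZZ_q$ defines a structure on $[M]^2$ with two binary relations $<_1,<_2$, which compare first and second coordinates, and unary relations $R_c=r^{-1}(c)$. A \emph{grid sentence} is a monadic second-order sentence in this signature, so it may quantify over points and sets of points. Let $\pi_M(\psi)$ be the probability that a grid sentence $\psi$ holds when $r$ is uniform.
\end{definition}

\begin{theorem}\label{thm:grid}
Given integers $g,m\ge1$ and a grid sentence $\psi$, one can construct in time $2^{O(g)}(m+|\psi|)^{O(1)}$ a sentence $\varphi$ of $\FO[\Mod_q]$ such that
\[
\lim_{n\to\infty}\PP[G(n,p)\text{ satisfies }\varphi]=\pi_M(\psi),\qquad\text{where }M=\exp_g(m).
\]
The rank of $\varphi$ is at most $g$, and its quantifier depth exceeds that of $\psi$ by at most $2g+O(\log(m+g))$. If $q$ is odd and $g\ge2$, one can instead achieve rank at most $g-1$, without the bound on the depth.
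\end{theorem}

For the algorithm, we move between two descriptions of a formula. One is a table indexed by residues of rooted subgraph counts, and the other is a polynomial in the edge indicators. Ordinary quantifiers are cheap in the first description, and modular quantifiers are cheap in the second. The expensive conversion from tables to polynomials is needed only once per block.

\section{Preliminaries}\label{sec:prelim}

We will condition on events of exponentially small probability. As in \cite{CDX}, this calls for a pointwise notion of approximation.

\begin{definition}[$\varepsilon$-uniform]
A random element $X$ of a finite abelian group $\Lambda$ is \emph{$\varepsilon$-uniform on $\Lambda$} if $\bigl||\Lambda|\,\PP[X=z]-1\bigr|\le\varepsilon$ for all $z\in\Lambda$. It is \emph{almost uniform} if this holds with $\varepsilon=e^{-\Omega(n)}$.
\end{definition}

By Fourier inversion, $X$ is $\varepsilon$-uniform with
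\begin{equation}\label{eq:fourier}
\varepsilon=\sum_{\xi\ne1}|\EE\,\xi(X)|,
\end{equation}
where $\xi$ runs over the nontrivial characters of $\Lambda$. The next observation follows by writing the law of a sum as a convolution.

\begin{observation}\label{obs:sum}
Let $X,Y$ be independent, and let $X$ be $\varepsilon$-uniform on a subgroup $\Lambda$, where $\varepsilon\le1$. If $Y$ takes values in $\Lambda$, then $X+Y$ is $\varepsilon$-uniform on $\Lambda$. If $Y$ is $\varepsilon$-uniform on a subgroup $\Lambda'$, then $X+Y$ is $3\varepsilon$-uniform on $\Lambda+\Lambda'$.
\end{observation}

\begin{lemma}\label{lem:binomial}
The sum modulo $q$ of $\Omega(n)$ independent Bernoulli variables, with means bounded away from $0$ and $1$, is almost uniform on $\ZZ_q$.
\end{lemma}

\begin{proof}
For such a mean $p'$ and for $c\ne0$, the quantity $|1-p'+p'\omega^c|$ is bounded away from $1$. Apply \eqref{eq:fourier}.
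\end{proof}

The case $q=2$ of the next lemma is contained in \cite[Lemma 3.16]{CDX}, where it is proved by switching. We give a Fourier proof that covers every $q$.

\begin{lemma}\label{lem:bipartite}
Fix $c>0$, and let $A,B$ be disjoint sets with $cn\le|A|,|B|\le n$. In the $p$-random bipartite graph between $A$ and $B$, the vector of degrees modulo $q$ is almost uniform on the subgroup of $\ZZ_q^{A\cup B}$ generated by the vectors $e_a+e_b$ with $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
Every character of this subgroup has the form
\[
z\mapsto\omega^{\sum_{a\in A}f(a)z_a-\sum_{b\in B}f(b)z_b}
\]
for some $f:A\cup B\to\ZZ_q$. Adding a constant to $f$ does not change the character, so we may assume that $0$ is a most frequent value of $f$ on $A$. The expectation of the character has modulus at most $\theta^W$, where
\[
\theta=\max_{j\ne0}|1-p+p\omega^j|<1,\qquad W=|\{(a,b)\in A\times B:f(a)\ne f(b)\}|.
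\]
Suppose that $f$ is nonzero on $s$ elements of $A$ and $t$ elements of $B$. Every $b\in B$ disagrees with at least $s$ elements of $A$. If $f(b)\ne0$, then $b$ disagrees with at least $|A|/2$ of them. Hence $W\ge cn\max(s,t/2)\ge cn(s+t)/3$. Summing over $f\ne0$, we see that \eqref{eq:fourier} is at most
\[
\bigl(1+(q-1)\theta^{cn/3}\bigr)^{2n}-1=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

For the algorithm we quote a lemma of Kolaitis and Kopparty, which extends a result of Babai, Nisan and Szegedy \cite{BNS}.

\begin{lemma}[{\cite{KK}; see also \cite[Lemma 4]{DKR}}]\label{lem:bias}
Let $Q$ be a multilinear polynomial of degree $d\ge1$ over $\ZZ_q$. Suppose that $Q$ has $t$ monomials of degree $d$ on pairwise disjoint sets of variables, and that no other monomial of degree $d$ in $Q$ uses only variables from these sets. If the variables are independent Bernoulli variables with mean $p$, then $|\EE\,\omega^Q|\le e^{-\Omega(t)}$. The implied constant depends only on $p,q,d$.
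\end{lemma}

Finally, we record the usual encoding of a computation by its tableau, as in \cite{Fag74}. A \emph{phase} of a computation is a maximal interval in which the states are all existential or all universal. We number the phases so that the odd ones are existential, allowing the first to be empty.

\begin{lemma}\label{lem:tableau}
Fix a machine $\mathcal M$. Given $w$ and $k\ge1$, one can construct in time $(|w|+k)^{O(1)}$ a grid sentence $\psi$ of quantifier depth $O(|w|+k)$ with the following property. If $M>|w|$ and every computation on $w$ has fewer than $M$ steps and at most $k$ phases, then $\pi_M(\psi)=\PP[\mathcal M\text{ accepts }w]$.
\end{lemma}

\begin{proof}
Rows represent times and columns represent tape cells. The labels in the first row represent the random track. We let halting configurations repeat, and take
\[
\psi=\exists C_1\,\forall C_2\,\exists C_3\cdots C_k\ \exists(X_\gamma)_\gamma\ \exists Y_1\cdots\exists Y_k\ \vartheta,
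\]
where all displayed variables are sets. Here $\gamma$ ranges over the finitely many descriptions of a cell, consisting of its work symbol and, if the head is there, the state. The set $Y_s$ marks the rows in phase $s$. The first-order formula $\vartheta$ says the following.
\begin{itemize}
\item The $X_\gamma$ partition the grid, the $Y_s$ partition the rows, and the first row describes the initial configuration and its phase.
\item If a row other than the last is in phase $s$, then the next row results from the first or the second available move, according to whether the first point of the current row lies in $C_s$. The phase increases by one when the type of the state changes, and otherwise stays the same.
\item Some row contains an accepting state.
\end{itemize}
Adjacent rows and columns are definable from $<_1,<_2$, so these conditions can be written within the stated bounds.

Given the labels and $C_1,\dots,C_k$, the first two conditions determine a unique computation. The configuration at the start of phase $s$ depends only on the labels and $C_1,\dots,C_{s-1}$, and $C_s$ can prescribe any sequence of moves during that phase. Hence $\psi$ holds exactly when $\mathcal M$ accepts with the given track.
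\end{proof}

\section{Splitting}\label{sec:split}

\subsection{One step}
Throughout this section, let $c=1/(2q^2)$.

\begin{definition}[Splitting]\label{def:split}\quad

\textbf{Input}: a graph on a vertex set $U$.

\textbf{Output}: two disjoint subsets of $U$.

\textbf{Procedure}:
\begin{enumerate}
\item Let $S=\{v\in U:d_U(v)=0\}$ and $T=U\setminus S$.
\item Let $S_0=\{v\in S:d_S(v)=0\}$ and $T_0=\{v\in T:d_T(v)=0\}$.
\item Output $S_0$ and $T_0$. The sets $S_1=S\setminus S_0$ and $T_1=T\setminus T_0$ form the \emph{reserve}.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:split}
Apply the splitting procedure to a $p$-random graph $G$ on a set $U$ of size $n$. With probability $1-o(1)$, each of $S_0,S_1,T_0,T_1$ has size at least $cn$. Conditioned on any such outcome of the four sets, every graph $H$ on $S_0\cup T_0$ occurs as $G[S_0\cup T_0]$ with $1\pm e^{-\Omega(n)}$ times its probability in the $p$-random model.
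\end{proposition}

\begin{proof}
We begin with a deterministic partition $U=S\sqcup T$. Let $D_S\in\ZZ_q^U\times\ZZ_q^U$ record the degree of each vertex into its own side and its degree into the other side. An edge $uv$ contributes
\[
\delta(uv)=\begin{cases}(e_u+e_v,0)&\text{if $u,v$ are on the same side},\\(0,e_u+e_v)&\text{otherwise}\end{cases}
\]
to $D_S$. Let $\Lambda_S$ be the group generated by $\delta(uv)$ over all pairs $uv$. Choose spanning trees of the complete graphs on $S$ and on $T$, and of the complete bipartite graph between them. When both sides are nonempty, these trees have $2n-3$ edges, and removing leaves shows that their contributions are linearly independent. Therefore
\begin{equation}\label{eq:group-size}
|\Lambda_S|\ge q^{2n-3}.
\end{equation}

\begin{claim}\label{claim:hide}
Fix partitions $S=S_0\sqcup S_1$ and $T=T_0\sqcup T_1$ into sets of size at least $cn$, and a graph $H$ on $S_0\cup T_0$. Conditioned on $G[S_0\cup T_0]=H$, the vector $D_S$ is almost uniform on $\Lambda_S$, uniformly in all these choices.
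\end{claim}

\begin{proof}
Divide $S_1=S'\sqcup S''$ and $T_1=T'\sqcup T''$ as evenly as possible. Consider the complete bipartite graphs on the nine pairs of sets
\begin{gather*}
(S_0,S'),\ (S_0,S''),\ (S',S''),\qquad (T_0,T'),\ (T_0,T''),\ (T',T''),\\
(S_0,T_1),\ (S_1,T_0),\ (S_1,T_1).
\end{gather*}
They are edge-disjoint and contain no pair inside $S_0\cup T_0$. By Lemma~\ref{lem:bipartite} and Observation~\ref{obs:sum}, the total contribution of the edges of $G$ in them is almost uniform on the group $\Lambda'$ generated by the contributions of their pairs.

Let $uv$ be any other pair. If $u,v$ lie in the same one of $S_0,S',S'',T_0,T',T''$, choose $x$ and $y$ from the other two of these sets on that side, one from each. Otherwise we may assume $u\in S_0$ and $v\in T_0$, and we choose $x\in T_1$ and $y\in S_1$. In both cases,
\[
\delta(uv)=\delta(ux)+\delta(vy)-\delta(xy)\in\Lambda'.
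\]
Thus $\Lambda'=\Lambda_S$. The remaining edges, including those of $H$, contribute an independent element of this group, so Observation~\ref{obs:sum} proves the claim.
\end{proof}

Fix four sets as in the claim, and let $\mathcal E$ be the event that the procedure produces them. This event depends only on $D_S$. Indeed, it says that the two coordinates of $v$ sum to zero exactly for $v\in S$, and that the first coordinate vanishes exactly for $v\in S_0\cup T_0$. Let $\rho$ be the proportion of vectors in $\Lambda_S$ with this property. By Claim~\ref{claim:hide},
\[
\PP[\mathcal E\mid G[S_0\cup T_0]=H]=(1\pm e^{-\Omega(n)})\rho
\]
for every $H$. Averaging gives the same estimate for $\PP[\mathcal E]$. Bayes' rule now proves the second assertion of the proposition.

It remains to bound the sizes, so let $S$ now be the random set in Definition~\ref{def:split}. For $u\ne v$, the pair $(d_U(u),d_U(v))$ is almost uniform on $\ZZ_q^2$, as we see by conditioning on the pair $uv$ and applying Lemma~\ref{lem:binomial}. Chebyshev's inequality gives $\bigl||S|-n/q\bigr|\le n^{2/3}$ with probability $1-o(1)$.

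By the description of $\mathcal E$, every $z\in\ZZ_q^U\times\ZZ_q^U$ determines four sets, and in particular a set $S(z)$. Suppose that $\bigl||S(z)|-n/q\bigr|\le n^{2/3}$. Apply Claim~\ref{claim:hide} to $S(z)$, dividing both sides evenly, and average over $H$. With \eqref{eq:group-size}, this gives
\[
\PP[D_S=z]\le\PP[D_{S(z)}=z]\le2q^3\cdot q^{-2n}.
\]
For a uniform $z$, the vertices are assigned to the four sets independently, and each set has probability at least $q^{-2}=2c$. By the Chernoff bound, only an $e^{-\Omega(n)}$ fraction of all $z$ give a set of size less than $cn$. Summing the last display over these $z$ finishes the proof.
\end{proof}

\subsection{Recursing into both sets}
Let $G\sim G(n,p)$ and $U^\varnothing=V(G)$. For a binary string $\sigma$, let $U^{\sigma0},U^{\sigma1}$ be the output of the splitting procedure on $G[U^\sigma]$. Consider a random pair consisting of a family of disjoint sets and a graph on their union. We call it \emph{fresh} if the graph is $p$-random conditioned on the family.

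\begin{proposition}\label{prop:fresh}
Let $k\ge0$, and let $W_k$ be the union of the sets $U^\sigma$ with $\sigma\in\{0,1\}^k$.
\begin{enumerate}
\item Each of these sets is defined by a formula $\alpha_\sigma(x)\in\Psi_1$ of quantifier depth at most $2k$, which can be constructed in time $2^{O(k+1)}$.
\item For fixed $k$, the pair $\bigl((U^\sigma)_{\sigma\in\{0,1\}^k},G[W_k]\bigr)$ is within total variation distance $o(1)$ of a fresh pair whose sets always have size at least $c^kn$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a formula $\alpha(x)$, put
\[
\alpha^*(x)=\alpha(x)\wedge\Mod^0y\,(\alpha(y)\wedge E(x,y)).
\]
Take $\alpha_\varnothing(x)$ to be $x=x$, and set $\alpha_{\sigma0}=(\alpha_\sigma^*)^*$ and $\alpha_{\sigma1}=(\alpha_\sigma\wedge\neg\alpha_\sigma^*)^*$. Each step multiplies the length by a constant and adds two to the depth. This proves (1).

We prove (2) by induction, the case $k=0$ being trivial. The pair at stage $k+1$ is a function of the pair at stage $k$, so at a cost of $o(1)$ we may replace the latter by a fresh pair. Condition on its sets. The graphs inside the $2^k$ sets and the edges between different sets are then independent. Splitting does not look at edges between different sets. Applying Proposition~\ref{prop:split} inside each set completes the induction.
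\end{proof}

\section{Proof of Theorem \ref{thm:grid}}\label{sec:grid}

\subsection{Building the grid}
Apply Proposition~\ref{prop:fresh} with $k=\lceil\log_2(2m+2g)\rceil$. Give $2m+2g$ of the resulting sets the names
\[
K^\tau_1,\dots,K^\tau_m,\quad L^\tau_1,\dots,L^\tau_{g-1}\quad(\tau=1,2),\qquad P,\qquad Z.
\]
Each is defined by a formula in $\Psi_1$ of length $(m+g)^{O(1)}$ and depth $O(\log(m+g))$. Put $L^\tau_0=K^\tau_1\cup\dots\cup K^\tau_m$ and $L^1_g=L^2_g=P$. We thus have two towers, one for each coordinate of the grid, with a common top level.

Let $\Omega_0=[m]$, and let $\Omega_{j+1}$ be the power set of $\Omega_j$. We order $\Omega_{j+1}$ by declaring $a<b$ if the largest element of their symmetric difference lies in $b$. This identifies $\Omega_g$ with $[M]$.

We define maps $\val^\tau:L^\tau_j\to\Omega_j$ recursively, writing $L^\tau_j[a]$ for the preimage of $a$. Vertices of $K^\tau_t$ have value $t$. For $y\in L^\tau_{j+1}$, let
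\[
\val^\tau(y)=\{a\in\Omega_j:d_{L^\tau_j[a]}(y)=0\}.
\]
The \emph{position} of $y\in P$ is $(\val^1(y),\val^2(y))\in[M]^2$. Let $P[a]$ be the set of vertices with position $a$. A vertex $z\in Z$ \emph{represents} the set $\{a\in[M]^2:d_{P[a]}(z)=0\}$. Finally, define a labeling by
\[
r(a)=|\{y\in P[a]:d_Z(y)=0\}|\bmod q.
\]
We call $G$ \emph{full} if all the maps $\val^\tau:L^\tau_j\to\Omega_j$ are surjective, every position occurs, and every subset of $[M]^2$ is represented.

\begin{lemma}\label{lem:full}
With probability $1-o(1)$, the graph $G$ is full. The law of $r$ is within total variation distance $o(1)$ of uniform.
\end{lemma}

\begin{proof}
Both assertions concern only the pair in Proposition~\ref{prop:fresh}(2). We may therefore assume that the named sets are fixed, that they have size $\Omega(n)$, and that the graph on their union is $p$-random.

Expose the edges between consecutive levels, from the bottom up. Suppose that all classes $L^\tau_j[a]$ at level $j$ have size $\Omega(n)$, as they do for $j=0$. The residues $d_{L^\tau_j[a]}(y)$ with $y\in L^\tau_{j+1}$ depend on pairwise disjoint sets of unexposed pairs. They are thus independent, and each is zero with probability $1/q+o(1)$ by Lemma~\ref{lem:binomial}. Hence the vertices at level $j+1$ receive independent values, and each of the boundedly many possible values has probability bounded away from zero. At the top level, the same holds for positions. By the Chernoff bound and induction, with probability $1-o(1)$ all value classes and all sets $P[a]$ have size $\Omega(n)$.

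Condition on such an outcome. The edges between $P$ and $Z$ are still unexposed, so the same argument shows that every subset of $[M]^2$ is represented with probability $1-o(1)$. Under this conditioning, the events $d_Z(y)=0$ for $y\in P$ are also independent, each with probability $1/q+o(1)$. Therefore the labels $r(a)$ are independent, and Lemma~\ref{lem:binomial} shows that each is almost uniform.
\end{proof}

\subsection{Defining the grid by formulas}
We use the name of a set for its defining formula. In the following definitions we work in one tower and omit $\tau$. At the first level, put
\begin{align*}
\Bit_t(y)&=\Mod^0w\,(K_t(w)\wedge E(w,y)),\\
\Eq_1(y,y')&=\bigwedge_{t\le m}\bigl(\Bit_t(y)\leftrightarrow\Bit_t(y')\bigr),\\
\Lt_1(y,y')&=\bigvee_{t\le m}\Bigl(\neg\Bit_t(y)\wedge\Bit_t(y')\wedge\bigwedge_{t<u\le m}\bigl(\Bit_u(y)\leftrightarrow\Bit_u(y')\bigr)\Bigr).
\end{align*}
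For $1\le j<g$, with $x$ and $x'$ restricted to $L_j$, put
\begin{align*}
\In_j(x,y)&=\Mod^0w\,(L_j(w)\wedge\Eq_j(w,x)\wedge E(w,y)),\\
\Eq_{j+1}(y,y')&=\forall x\,\bigl(\In_j(x,y)\leftrightarrow\In_j(x,y')\bigr),\\
\Lt_{j+1}(y,y')&=\exists x\,\Bigl(\neg\In_j(x,y)\wedge\In_j(x,y')\\
&\hspace{5em}\wedge\forall x'\,\bigl(\Lt_j(x,x')\to(\In_j(x',y)\leftrightarrow\In_j(x',y'))\bigr)\Bigr).
\end{align*}
Suppose that $G$ is full. By induction on $j$, the formulas $\Eq_j$ and $\Lt_j$ express equality and order of values on $L_j$, and $\In_j(x,y)$ expresses $\val(x)\in\val(y)$ for $x\in L_j$ and $y\in L_{j+1}$. Combining the two towers, put
\begin{align*}
\Eq(y,y')&=\Eq^1_g(y,y')\wedge\Eq^2_g(y,y'),\\
\In(y,z)&=\Mod^0w\,(P(w)\wedge\Eq(w,y)\wedge E(w,z)),\\
\Lab_c(y)&=\Mod^cw\,\bigl(P(w)\wedge\Eq(w,y)\wedge\Mod^0z\,(Z(z)\wedge E(w,z))\bigr).
\end{align*}
These say, respectively, that $y$ and $y'$ have the same position, that the position of $y$ belongs to the set represented by $z$, and that this position has label $c$.

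\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Obtain $\varphi$ from $\psi$ by letting point variables range over $P$ and set variables over $Z$, and by replacing $=$, $<_\tau$, $\in$ and $R_c$ with $\Eq$, $\Lt^\tau_g$, $\In$ and $\Lab_c$. A full graph satisfies $\varphi$ exactly when the grid labeled by $r$ satisfies $\psi$. Lemma~\ref{lem:full} gives the required limit.

The formulas at the first level have length $(m+g)^{O(1)}$, and each further level multiplies the length by a constant. This gives the bound on the construction time. By induction, $\Eq_j$, $\Lt_j$ and $\In_j$ have depth at most $2j+O(\log(m+g))$, which gives the bound on the depth. The same induction shows that they lie in $\Psi_j$, since $\Phi_j\subseteq\Psi_{j+1}$. Hence $\In,\Lab_c\in\Psi_g$ and $\varphi\in\Phi_g$.

Now let $q$ be odd and $g\ge2$. If $u_0,u_1$ are distinct vertices, then
\[
\Mod^2b\,\bigl((b=u_0\vee b=u_1)\wedge\chi(b)\bigr)
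\]
is equivalent to $\chi(u_0)\wedge\chi(u_1)$, and it contains only one copy of $\chi$. Abbreviate it by $\forall^*b\,\chi(b)$. For $\bar b=(b_1,\dots,b_m)$, put
\[
\In'(\bar b,y)=\Mod^0w\,\Bigl(L_1(w)\wedge E(w,y)\wedge\bigwedge_{t\le m}\bigl(\Bit_t(w)\leftrightarrow b_t=u_1\bigr)\Bigr).
\]
For $y\in L_2$, this says that $\{t:b_t=u_1\}\in\val(y)$. In both towers we may therefore replace $\Eq_2(y,y')$ by
\[
\forall^*b_1\cdots\forall^*b_m\,\bigl(\In'(\bar b,y)\leftrightarrow\In'(\bar b,y')\bigr),
\]
which has length $(m+g)^{O(1)}$ and lies in $\Psi_1$. After this change, $\Eq_j,\In_j\in\Psi_{j-1}$ and $\Lt_j\in\Phi_{j-1}$ for $j\ge2$. Consequently $\In,\Lab_c\in\Psi_{g-1}$, and the translation $\varphi'(u_0,u_1)$ of $\psi$ lies in $\Phi_{g-1}$. Its truth does not depend on the choice of distinct $u_0,u_1$. Thus $\exists u_0\exists u_1\,(u_0\ne u_1\wedge\varphi')$ is the desired sentence.
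\end{proof}

\section{Upper bound on the complexity}\label{sec:upper}

Fix $i\in\ZZ_q$. Throughout this section, the graph $G$ has $n\equiv i\pmod q$ vertices. The first two lemmas are essentially due to Kolaitis and Kopparty \cite{KK}. We prove them in a form that lets us track the running time. The important point is that an ordinary quantifier does not increase the parameter $s$ below.

\subsection{States}
A \emph{pattern} over a finite set $A$ of roots is a graph $F$ with $A\subseteq V(F)$ and no edges inside $A$. Its \emph{size} is $|V(F)\setminus A|$. All maps between patterns are required to fix $A$ pointwise, and we identify isomorphic patterns. For $A\subseteq V(G)$, let $I_F(A)\in\ZZ_q$ count the injective homomorphisms $F\to G$ that fix $A$ pointwise.

We call $F$ \emph{connected} if it has an edge and $F-A$ is connected. In that case, each copy of $F$ is determined by its edge set and is counted $\aut(F)$ times. A connected pattern is \emph{free} if $q\nmid\aut(F)$. Every other connected pattern has $I_F(A)=0$. A pattern over $A\cup\{y\}$, where $y\notin A$, is \emph{new} if it has an edge at $y$.

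\begin{definition}[$s$-state]
Let $\bar x$ be a tuple of vertices, and let $A$ be its set of entries. The \emph{atomic type} of $\bar x$ records the equalities and adjacencies among the entries. The \emph{$s$-state} of $\bar x$ consists of its atomic type and the values $I_F(A)$ for all free patterns $F$ of size at most $s$.
\end{definition}

\begin{lemma}\label{lem:state}
Given the $s$-state of a $k$-tuple $\bar x$, the following can be computed in time $2^{(k+s+1)^{O(1)}}$:
\begin{enumerate}
\item the values $I_F(A)$ for all patterns of size at most $s$;
\item the $s$-state of $(\bar x,y)$ for $y\notin A$, if we are also given the neighbors of $y$ in $A$ and the values $I_F(A\cup\{y\})$ for the new free patterns of size at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we proceed in order of size. The pattern of size zero has count $1$, and a single isolated non-root has count $i-|A|$. The counts of connected patterns are given or zero. Every other $F$ is the union of two smaller patterns $F_1,F_2$ that meet only in $A$. Sorting pairs of embeddings by their overlap gives
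\begin{equation}\label{eq:product}
I_{F_1}(A)I_{F_2}(A)=I_F(A)+\sum_{F'}I_{F'}(A).
\end{equation}
There is one term $F'$ for each nonempty partial matching between the non-roots of $F_1$ and $F_2$, obtained by identifying matched vertices. Each $F'$ is smaller than $F$, so we can solve for $I_F(A)$.

For (2), let $B=A\cup\{y\}$. We compute all counts over $B$ by the same induction. The only case not yet covered is that of a connected pattern $F$ that is not new. Then $F^\circ=F-y$ is a pattern over $A$. An embedding of $F^\circ$ either avoids $y$ or sends exactly one non-root $u$ to $y$. Thus
\begin{equation}\label{eq:old}
I_{F^\circ}(A)=I_F(B)+\sum_uI_{F_u}(B).
\end{equation}
Here $u$ ranges over the non-roots whose neighbors in $A$ are all adjacent to $y$ in $G$. The pattern $F_u$ is obtained from $F^\circ$ by renaming $u$ as $y$ and deleting the edges inside $B$. It is smaller than $F$, so again we can solve for $I_F(B)$.

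There are $2^{O((k+s+1)^2)}$ patterns, and each identity has at most that many terms. Isomorphisms can be tested by brute force within the stated time.
\end{proof}

We call $G$ \emph{$(N,s)$-generic} if, for every $A$ with $|A|<N$, every possible choice of the extra data in Lemma~\ref{lem:state}(2) is realized by some $y\notin A$. This property implies the same property for smaller $s$.

\begin{lemma}\label{lem:generic}
Fix $N$ and $s$, and let $G\sim G(n,p)$. With probability $1-o(1)$, the graph $G$ is $(N,s)$-generic. Moreover, the $s$-state of the empty tuple converges in distribution to a uniform vector over $\ZZ_q$.
\end{lemma}

\begin{proof}
Fix $A$ and distinct vertices $y_1,\dots,y_\ell\notin A$, where $\ell=\lceil\log^2n\rceil$. Condition on the edges inside $R=A\cup\{y_1,\dots,y_\ell\}$. Let $X$ be the vector of all $I_F(A\cup\{y_t\})$, where $t\le\ell$ and $F$ is new, free and of size at most $s$.

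Consider a nonzero linear combination $Q$ of the coordinates of $X$, as a polynomial in the indicators of the pairs not inside $R$. Among the pairs $(t,F)$ with nonzero coefficient, choose one that maximizes the number $d$ of edges of $F$. In the complete graph, choose $\Omega(n)$ copies of $F$ over $A\cup\{y_t\}$ whose sets of non-roots avoid $R$ and each other.

Suppose that a copy belonging to a term $(t',F')$ of $Q$ has $d$ edges, all in the chosen copies. It has an edge at $y_{t'}$, so $t'=t$. By connectedness, its non-roots lie in a single chosen copy, and hence so do all its edges. It therefore equals that copy, and $F'=F$. In particular, the monomial of each chosen copy has nonzero coefficient, because $F$ is free. Lemma~\ref{lem:bias} now gives $|\EE\,\omega^Q|\le e^{-\Omega(n)}$. Since $X$ has $O(\log^2n)$ coordinates, \eqref{eq:fourier} shows that $X$ is almost uniform.

The neighborhoods of the $y_t$ in $A$ are independent and are determined by $G[R]$. Hence the probability that no $y_t$ realizes a prescribed choice of data is at most
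\[
(1-\Omega(1))^\ell+e^{-\Omega(n)}=e^{-\Omega(\log^2n)}.
\]
A union bound over the $O(n^N)$ choices of $A$ and the data proves the first assertion. For the second, apply the same argument to a linear combination of the counts $I_F(\varnothing)$ of free patterns, with $R=\varnothing$ and vertex-disjoint copies.
\end{proof}

By the \emph{successors} of an $s$-state of $\bar x$, we mean the states obtained by repeating an entry of $\bar x$, together with the outputs of Lemma~\ref{lem:state}(2) for all choices of the extra data. If $G$ is $(N,s)$-generic and $\bar x$ has length less than $N$, these are exactly the $s$-states of the tuples $(\bar x,y)$ with $y\in V(G)$.

\subsection{Sums}
We now turn to the description that suits modular quantifiers.

\begin{definition}[Sum of width $s$]
A \emph{sum of width $s$} in $k$ variables is a function of the form
\[
Q(G,\bar x)=\sum_{t=0}^s\ \sum_{\bar y\in V(G)^t}c_t(\bar x,\bar y)\in\ZZ_q,
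\]
where $c_t$ depends only on the atomic type of $(\bar x,\bar y)$. We store it as the list of tables $c_0,\dots,c_s$.
\end{definition}

\begin{observation}\label{obs:width}
Sums of width $s$ are closed under linear combinations, and they include $I_F$ for patterns of size at most $s$. Widths add under multiplication, and summing over a variable increases the width by one. The value of a sum of width $s$ can be computed from the $s$-state. Each of these operations takes time $2^{(k+s+1)^{O(1)}}$, where $s$ is the largest width involved.
\end{observation}

\begin{proof}
The tables have $2^{O((k+s+1)^2)}$ entries, and the closure properties follow by expanding. To evaluate $Q$, split each inner sum according to the equalities among the entries of $(\bar x,\bar y)$, and write each non-adjacency condition as $1-E(u,v)$. This expresses $Q$ as a linear combination of counts $I_F(A)$ of size at most $s$, with coefficients determined by the atomic type of $\bar x$. Now apply Lemma~\ref{lem:state}(1).
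\end{proof}

Let $\varphi$ be a sentence of length at most $N$, where we may take $N$ larger than any given constant. Rename its bound variables so that they are distinct. We regard each subformula as a formula in all the variables quantified above it. Let $\nu(s)=s2^{(N+s)^2}$, which bounds the number of residues in an $s$-state of at most $N$ variables. Define
\begin{equation}\label{eq:widths}
s_0=0,\qquad s_{j+1}=N(q-1)^N\bigl(1+(q-1)s_j\nu(s_j)\bigr).
\end{equation}

\begin{proposition}\label{prop:convert}
Let $\chi$ be a subformula of $\varphi$. The following computations are possible, with exponents independent of $j$, and their results are correct on all $(N,s_j)$-generic graphs.
\begin{enumerate}
\item If $\chi\in\Psi_j$, we can compute in time $2^{(N+s_j)^{O(1)}}$ a sum of width $s_j$ equal to the indicator of $\chi$.
\item If $\chi\in\Phi_j$, we can compute in time $2^{(N+s_{j+1})^{O(1)}}$ a table giving the truth of $\chi$ in terms of the $s_j$-state.
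\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is immediate for $j=0$. We show that (1) for $j$ implies (2) for $j$, and that this implies (1) for $j+1$. There are at most $N$ subformulas and each is processed a bounded number of times, so it suffices to bound the cost of each step.

Assume (1) for $j$. There are at most $2^{O(N^2)}q^{\nu(s_j)}$ possible $s_j$-states, and $\nu(s_j)\le s_{j+1}$. We can therefore list all states and their successors within the time allowed. Observation~\ref{obs:width} gives the tables for subformulas in $\Psi_j$. Boolean connectives act entry by entry. The formula $\exists y\,\chi$ is true at a state exactly when $\chi$ is true at some successor, and $\forall$ is treated dually. This proves (2). Entries for states that occur in no generic graph are irrelevant.

Now assume (2) for $j$. The indicator that the state has a given atomic type and given residues $(z_F)$ is the indicator of that type multiplied by
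\[
\prod_F\bigl(1-(I_F-z_F)^{q-1}\bigr).
\]
Adding these expressions over the states at which a formula is true converts its table into a sum of width $b=(q-1)s_j\nu(s_j)$.

A formula in $\Psi_{j+1}$ is built from such formulas by connectives and modular quantifiers. A connective is a polynomial of degree at most one in each argument, so it at most adds the widths. If $Q$ is the indicator of $\chi$ and has width $s$, then the indicator of $\Mod^cy\,\chi$ is
\[
1-\Bigl(\sum_yQ-c\Bigr)^{q-1},
\]
which has width $(q-1)(s+1)$. By induction, a construction tree with $t$ nodes gives width at most $t(q-1)^t(b+1)$. This is at most $s_{j+1}$, since $t\le N$. Observation~\ref{obs:width} bounds the time, and (1) follows for $j+1$.
\end{proof}

Suppose that $\varphi$ has rank at most $h$. By Lemma~\ref{lem:generic} and Proposition~\ref{prop:convert}(2),
\begin{equation}\label{eq:limit}
a_i(\varphi)=\text{the proportion of $s_h$-states of the empty tuple at which $\varphi$ is true.}
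\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), write $\varphi$ in terms of subformulas in $\Psi_h$, connectives and ordinary quantifiers. The machine first computes the sums for these subformulas, using Proposition~\ref{prop:convert}(1). It then reads a uniform $s_h$-state of the empty tuple from its random track and evaluates $\varphi$ from the outside in. At an ordinary quantifier, it chooses a successor existentially or universally. Connectives are handled by alternation in the usual way. On reaching a subformula in $\Psi_h$, it evaluates the corresponding sum at the current state.

By \eqref{eq:limit}, the acceptance probability is $a_i(\varphi)$. The machine makes $O(N)$ alternations and runs in time $2^{(N+s_h)^{O(1)}}$, which absorbs the cost of working on one tape. By \eqref{eq:widths}, we have $s_1=N$ if $q=2$, and $s_1=2^{O(N)}$ if $q$ is odd. In both cases $s_{j+1}\le2^{O((N+s_j)^2)}$. The running time is therefore $\exp_g(N^{O(1)})$.

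For (2), let $\mathcal M$ be a machine for $f$. Choose $m$ and $k$ polynomial in $|w|$ so that $M=\exp_g(m)$ and $k$ satisfy the hypotheses of Lemma~\ref{lem:tableau}. That lemma gives a grid sentence $\psi$ with $\pi_M(\psi)=f(w)$. Apply Theorem~\ref{thm:grid}, using its last assertion if $q$ is odd. The resulting sentence has rank at most $h$, and the construction takes polynomial time because $g$ is fixed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decision}]
To decide whether $a_i(\varphi)=1$, run the machine above, but choose the initial state universally. This places the problem in $\Alt_g$. Hardness follows by applying Theorem~\ref{thm:main}(2) to the indicator function of a language in $\Alt_g$.

An approximation algorithm running in time $\exp_t(N)$ for a fixed $t$ would then decide every language in every $\Alt_g$ in deterministic time $\exp_t(|w|^{O(1)})$. For large $g$, this contradicts the time hierarchy theorem.
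\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
A sentence of depth $d$ has rank $h\le\lceil d/2\rceil$, since consecutive blocks are separated by an ordinary quantifier. Put $b_j=N+s_j$. For large $N$, \eqref{eq:widths} gives $b_{j+1}\le2^{b_j^3}$, and hence $b_{j+1}^4\le2^{b_j^4}$. It follows that $b_j\le\exp_j(N^4)$ for all $j$. Proposition~\ref{prop:convert}(2) and \eqref{eq:limit} thus compute $a_i(\varphi)$ in time $\exp_{h+O(1)}(N)$.

For the lower bound, write $g=|w|^2$. By the time hierarchy theorem, there is a language that cannot be decided in time $O(\exp_{g-2}(1))$, but that a deterministic one-tape machine decides in fewer than $\exp_g(1)$ steps for all long $w$. Apply Lemma~\ref{lem:tableau} with $k=1$, and then Theorem~\ref{thm:grid} with $m=1$. In time $2^{O(g)}$, we obtain a sentence of length $N\le2^{O(g)}$ and depth $d\le2g+O(\sqrt g)$. Its limiting probability is $1$ if $w$ is in the language and $0$ otherwise. An algorithm as in the statement would decide the language in time
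\[
\exp_{\lfloor(1-2\varepsilon)g+O(\sqrt g)\rfloor}\bigl(2^{O(g)}\bigr),
\]
which is less than $\exp_{g-2}(1)$ for large $g$. This contradiction proves the theorem.
\end{proof}

\end{document}
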